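\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand\eq[1]{Eq.~(\ref{#1})}
\newcommand\sub[1]{_{\rm #1}}
\newcommand\mpl{M_{\rm P}}
\newcommand\calh{{\cal H}}
\newcommand\calpz{{\cal P}_\zeta}
\newcommand\calpi{{\cal P}_{\rm inf}}
\newcommand\calpt{{\cal P}_{\rm ten}}

\begin{document}

\title{The tensor fraction, the curvature perturbation and the field range without slow roll}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For single-field slow-roll inflation, a tensor fraction $r$ has two consequences. The inflaton supplies a fraction $r/16\epsilon$ of the spectrum of the curvature perturbation, and it moves by at least $\sqrt{r/8}\,\mpl$ per $e$-fold. I show that neither bound needs slow roll. For a canonical inflaton, however abruptly $\epsilon=-\dot H/H^2$ varies, linear perturbation theory gives an exact sum rule which implies $\bar r\leq 16\bar\epsilon$. The bars denote geometric means, over scale and over time. It follows first that the mean inflaton fraction is at least $\bar r/16\bar\epsilon$, and that it is also bounded in terms of the tensor tilt. Second, the Lyth bound becomes an exact inequality, in which $\bar r$ replaces $r$ and the coefficient is unchanged and best possible. With different means, I prove $r\leq16\epsilon$ for any number of fields with arbitrary masses and turns, and for k-inflation with any sound speed $c\sub s(t)\leq1$. If the potential does not rise along the trajectory, the multi-field path length obeys the Lyth bound with a coefficient $0.39$.
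\end{abstract}

The polarization seen by BICEP2 turned out to be compatible with dust \cite{dust}, and the limit on the tensor fraction $r=\calpt/\calpz$ now stands at $r<0.034$ ($95\%$ confidence) \cite{limit}. The search goes on, so it matters what a detection would prove. In this note I take the two consequences that were drawn by Lyth \cite{lyth14}, and free them from the slow-roll hypothesis.

The first is that the inflaton contribution $\calpi$ to the spectrum $\calpz$ of the curvature perturbation cannot be very small \cite{liberated,lyth14}. The second is that the inflaton field must move a long way \cite{lyth97,bl}. With slow roll they read
\be
\frac{\calpi}{\calpz}=\frac r{16\epsilon},\qquad
\Delta\phi\gtrsim\mpl\int\sqrt{\frac{r(k)}8}\;d\ln k .
\label{old}\ee
Both rest on $\calpt/\calpi=16\epsilon$, with $\epsilon$ evaluated at horizon exit. Without slow roll that relation can fail in either direction. A spell of ultra-slow roll, for instance, typically produces a dip where the spectrum is orders of magnitude below the slow-roll value \cite{dip}. So $r\leq16\epsilon$ cannot hold scale by scale. The question is whether a suitably designed potential could violate it over a broad range of scales.

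As far as I know that question has been open. The Lyth bound has been refined by going to higher order in slow roll and by using the spectral index \cite{ekp,tilt,act}. The closest work to the present one is that of Baumann and Green \cite{bg}. They extend the bound to the effective theory of single-field inflation, but they assume approximate scale invariance and adiabatic evolution until freeze-out, and they work up to numerical factors. Kinney \cite{kinney} has given an exact bound for a non-attractor era, but it is an upper bound on $\Delta\phi$ which does not involve $r$. With several fields, $r\leq16\epsilon$ is known for slow roll \cite{ss,wands}. It has recently been found also for exact solutions in which $\epsilon$, the turn rate and the entropic mass are constant in Hubble units \cite{huenupi,putti}.

My main results are Eqs.~(\ref{main}), (\ref{share}), (\ref{lyth}) and (\ref{multi}). They involve no expansion in $\epsilon$, and no restriction on the size of its derivatives.

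\subsection*{Inflation without slow roll}

I assume Einstein gravity, a flat universe and linear perturbations that start in the vacuum, and I set $\mpl=1$. Until the last section the inflaton is a single canonically normalized field. Let $x$ be the conformal time remaining until the end of inflation, so that $x$ increases towards the past, and let a prime denote $d/dx$. With $\calh\equiv aH$, $\epsilon\equiv-\dot H/H^2$ and $N\equiv\ln a$, one has exactly
\be
a'/a=-\calh,\qquad (1/\calh)'=1-\epsilon,\qquad |d\phi/dN|=\sqrt{2\epsilon}.
\label{bg}\ee
The value of $\calh$ at $x=0$ will be called $\calh\sub e$.

{\em I allow $\epsilon(x)$ to be any smooth function with $0<\epsilon\leq1$.} This says only that the field does not stop and that inflation is not interrupted. To define the vacuum I take $\epsilon$ to be a constant less than 1 before some epoch $x_0$, so that $a\propto(x+{\rm const})^{-\alpha}$ there with $\alpha>1$. The epoch can be as early as one likes, and no constant in the bounds depends on $x_0$ or $\alpha$.

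With $z\equiv a\sqrt{2\epsilon}$, the scalar and tensor mode functions satisfy
\be
(z^2f_k')'+k^2z^2f_k=0,\qquad (a^2h_k')'+k^2a^2h_k=0.
\label{modes}\ee
They are fixed by requiring that $zf_ke^{-ikx}$ and $ah_ke^{-ikx}$ tend to 1 as $x\to\infty$. The spectra at the end of inflation are
\be
\calpi=\frac{k^2}{4\pi^2}|f_k(0)|^2,\qquad \calpt=\frac{2k^2}{\pi^2}|h_k(0)|^2 .
\label{spectra}\ee
As in \cite{lyth14} I take these to be conserved afterwards, while allowing a curvaton \cite{curvaton} or something similar to add an uncorrelated contribution to $\zeta$. Then $\calpz\geq\calpi$, and $r\leq r\sub{inf}\equiv\calpt/\calpi$.\footnote{For $k>\calh\sub e$ the spectra are simply defined by \eq{spectra}, with $\calpz=\calpi$. In the average (\ref{avg}) such modes have total weight less than $\kappa/\calh\sub e$, which is of order $e^{-50}$ on cosmological scales.}

The mode functions are the Jost solutions of a scattering problem.\footnote{This has been used for reconstruction and for the study of features in \cite{habib,boyanovsky,mastache}. The last of these writes $r$ as a ratio of Jost functions.} I need three standard properties, which follow from the Hankel form of the solutions at $x>x_0$ and from the Volterra equation \cite{cs}.
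\begin{itemize}
\item[(i)] They are analytic for ${\rm Im}\,k>0$, and continuous up to real $k\neq0$.
\item[(ii)] As $|k|\to\infty$ in that half-plane, $zf_ke^{-ikx}$ and $ah_ke^{-ikx}$ tend to 1, and $h_k'/ikh_k\to1$.
\item[(iii)] As $k\to0$, $k^\alpha f_k(x)$ and $k^\alpha h_k(x)$ tend to nonzero limits that are independent of $x$.
\end{itemize}
They also have no zeros. For real $k$ that is because ${\rm Im}(z^2f_k^*f_k')=k$. For ${\rm Im}\,k>0$, a zero at $x$ would give $\int_x^\infty z^2|f_k'|^2=k^2\int_x^\infty z^2|f_k|^2$, which is impossible since $k^2$ is not positive. The same goes for $h_k$.

It follows that $\ln|h_k(0)/f_k(0)|$ is bounded and harmonic in the upper half-plane. Its value at $k=i\kappa$ is therefore given by Poisson's formula, which for an even function $Q(k)$ is the average
\be
\langle Q\rangle_\kappa\equiv\frac2\pi\int_0^\infty\frac{\kappa\,Q(k)\,dk}{k^2+\kappa^2}
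=\frac1\pi\int\frac{Q(k)\;d\ln k}{\cosh\ln(k/\kappa)} .
\label{avg}\ee
This covers a few $e$-folds of scale around $\kappa$. Writing $\bar r(\kappa)\equiv\exp\langle\ln r\rangle_\kappa$, and similarly for other positive functions of $k$, we have
\be
\bar r\sub{inf}(\kappa)=8\,h_{i\kappa}^2(0)/f_{i\kappa}^2(0).
\label{poisson}\ee
The gain is that nothing oscillates at $k=i\kappa$. By \eq{modes}, $f_{i\kappa}$ and $h_{i\kappa}$ are positive decreasing functions of $x$.

\subsection*{A sum rule for $r$}

I first find the average over time that goes with \eq{avg}. Let $u$ solve the tensor equation at $k=i\kappa$, with $u(0)=0$ and $u'(0)=1$. The functions $p\equiv-\kappa h_{i\kappa}/h_{i\kappa}'$ and $q\equiv\kappa u/u'$ are positive for $x>0$, and they satisfy
\be
p'=\kappa(p^2-1)-2\calh p,\qquad q'=\kappa(1-q^2)-2\calh q .
\label{riccati}\ee
Both are $1+O(1/x)$ at large $x$, and $q(0)=0$. Define
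\be
F\equiv\frac{2q}{p+q},\qquad W\equiv F'=2\kappa\,\frac{1-pq}{p+q}.
\label{weight}\ee
Since $F$ runs from 0 to 1, we have $\int_0^\infty W dx=1$.

To control $W$, I introduce $\rho\equiv\calh/\kappa+\sqrt{1+\calh^2/\kappa^2}$, and show that
\be
1+\frac\calh\kappa\leq p\leq\rho,\qquad q\leq\frac1\rho,\qquad
q\geq1-\frac\calh\kappa\quad(\mbox{the last for }\kappa\leq\calh\sub e).
\label{est}\ee
With $A\equiv p-1-\calh/\kappa$ and $B\equiv q-1+\calh/\kappa$, Eqs.~(\ref{bg}) and (\ref{riccati}) give
\begin{align*}
A'&=\kappa(A+2)A-\epsilon\calh^2/\kappa, &
(p-\rho)'&=\kappa(p+1/\rho)(p-\rho)-\rho',\\
B'&=-\kappa(B+2)B+\epsilon\calh^2/\kappa, &
(q-1/\rho)'&=-\kappa(q+\rho)(q-1/\rho)+\rho'/\rho^2 .
\end{align*}
Each has the form $Y'=\beta Y+\gamma$. The source $\gamma$ has a definite sign, because $\epsilon>0$ and because $\epsilon\leq1$ makes $\rho'\leq0$. Hence $Y\exp(-\int_0^x\beta)$ is monotonic. In the first line it vanishes at $x=\infty$, which gives $A\geq0$ and $p\leq\rho$. In the second line we start from $B(0)\geq0$ and $q(0)=0$, which gives $B\geq0$ and $q\leq1/\rho$. This proves \eq{est}.

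In particular $pq\leq1$, so that {\em $W$ is a probability density for every inflationary history}. In the de Sitter limit $\calh=1/x$, the solutions are $p_0=1+1/y$ and $q_0=\coth y-1/y$ with $y=\kappa/\calh$. They give $W=\kappa w(y)$, where
\be
w(y)=\frac{1-(1+2y+2y^2)e^{-2y}}{y^2},\qquad\int_0^\infty w\,dy=1 .
\label{w}\ee
The weight per $e$-fold is $yw(y)$, which is concentrated near the epoch when the scale $\kappa$ leaves the horizon.

Now I come to the scalar. Put $e^\sigma\equiv z/a=\sqrt{2\epsilon}$, and define $\delta(x)$ by $-\kappa f_{i\kappa}/f_{i\kappa}'=pe^{-\delta}$. For $x>x_0$, $\sigma$ is constant and $\delta$ vanishes. Integrating the logarithmic derivatives of the two mode functions gives
\be
\ln\frac{f_{i\kappa}(0)}{h_{i\kappa}(0)}=-\sigma(\infty)+\kappa\int_0^\infty\frac{e^\delta-1}p\,dx .
\label{step1}\ee
The function $pe^{-\delta}$ obeys the first of Eqs.~(\ref{riccati}) with $\calh$ replaced by $\calh-\sigma'$. Comparing it with the equation for $p$,
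\[
2\sigma'=-\delta'+\kappa\left[p(1-e^{-\delta})+(e^\delta-1)/p\right].
\]
I insert this into $\int W\sigma\,dx=\sigma(\infty)-\int F\sigma'dx$ and integrate the $\delta'$ term by parts, to get
\be
\int_0^\infty W\sigma\,dx=\sigma(\infty)-\kappa\int_0^\infty
\frac{(1-pq)\delta+pq(1-e^{-\delta})+(q/p)(e^\delta-1)}{p+q}\,dx .
\label{step2}\ee
Adding Eqs.~(\ref{step1}) and (\ref{step2}) and using \eq{poisson} gives the sum rule
\be
\Big\langle\ln\frac{r\sub{inf}}{16}\Big\rangle_\kappa=\int_0^\infty W\ln\epsilon\,dx
-2\kappa\int_0^\infty\frac{(e^\delta-1-\delta)+pq\,(e^{-\delta}-1+\delta)}{p+q}\,dx .
\label{sumrule}\ee

The last integrand is never negative.\footnote{It is of second order in the variation of $\epsilon$. At first order, formulas giving the logarithm of the spectrum as an integral over the background are familiar from generalized slow roll \cite{gsr}. Also, exact sum rules for the Poisson average of the logarithm of a spectral density are well known in spectral theory, where they go back to Szeg\H o. I took the idea of using that average from the work of Bessonov and Denisov \cite{bd} (see also \cite{dey}). What is needed here in addition is the comparison of scalar with tensor, and the properties of $W$.} It vanishes everywhere only if $\delta\equiv0$, which means that $\epsilon$ is constant. Defining $\bar\epsilon(\kappa)\equiv\exp\int W\ln\epsilon\,dx$, we conclude that for every $\kappa$
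\be
\bar r(\kappa)\leq\bar r\sub{inf}(\kappa)\leq16\,\bar\epsilon(\kappa).
\label{main}\ee
{\em At fixed $\bar\epsilon$, any variation of $\epsilon$ lowers the mean tensor fraction.} A dip in the scalar spectrum is always more than paid for on other scales.

\subsection*{The inflaton share of $\zeta$}

The inflaton fraction is $R(k)\equiv\calpi/\calpz=r/r\sub{inf}$. Geometric means respect ratios, so \eq{main} gives
\be
\bar R(\kappa)\geq\frac{\bar r(\kappa)}{16\,\bar\epsilon(\kappa)}\geq\frac{\bar r(\kappa)}{16}.
\label{share}\ee
The first inequality is saturated if and only if $\epsilon$ is constant. With $\bar r=0.01$ the rms share $\bar R^{1/2}$ is at least $2.5\%$, and it is at least $17\%$ if $\bar\epsilon\leq0.02$.

It was concluded in \cite{lyth14} that, with a big $r$, one has to give up slow roll if a curvaton is to generate practically all of $\zeta$. We now see that giving it up is not enough. {\em No steps, oscillations or spells of ultra-slow roll can push the mean inflaton share below $\bar r/16\bar\epsilon$.}

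One can go further and replace $\bar\epsilon$ by something observable. This is the mean tensor tilt $n\sub t(\kappa)\equiv d\langle\ln\calpt\rangle_\kappa/d\ln\kappa$. Poisson's formula applies to $\ln|k^\alpha h_k(0)/(k+i)^\alpha|$, which is bounded, and also to $\ln|k|$ and $\ln|k+i|$. Therefore
\[
n\sub t=2+2\kappa\,\partial_\kappa\ln h_{i\kappa}(0),\qquad
\ln h_{i\kappa}(0)=\int_0^\infty\Big(\frac\kappa p-\kappa+\calh\Big)dx-\ln a(0).
\]
Put $S\equiv p+q$ and $D\equiv\partial_\kappa(\kappa/p)$, the latter being $1+O(1/x^2)$ at large $x$. \eq{riccati} gives $D'=2(\kappa/p+\calh)D-2\kappa$, and hence $(pqD/\kappa S)'=D-2pq/S$. Integrating this and using $2pq/S=2/S-W/\kappa$,
\be
n\sub t=2+2\kappa\int_0^\infty(D-1)\,dx=1-2\kappa\int_0^\infty\Big(1-\frac2S\Big)dx .
\label{nt}\ee

Next consider $G\equiv W+2\kappa(1-2/S)=2\kappa(p-1)(1-q)/S$. It has $G(0)<2\kappa$ and falls like $1/x^2$. By \eq{nt} its integral is $2-n\sub t$, and by \eq{riccati} it satisfies $G'=-2\calh W$. Writing $\epsilon=1-(1/\calh)'$ and integrating by parts,
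\[
\int_0^\infty G\epsilon\,dx=-n\sub t+G(0)/\calh\sub e .
\]
For $\kappa\leq\calh\sub e$, \eq{est} gives $S\geq2$ and so $G\geq W$. With Jensen's inequality we arrive at
\be
\bar\epsilon\leq\int_0^\infty W\epsilon\,dx\leq-n\sub t+2\kappa/\calh\sub e .
\ee
The last term is negligible on cosmological scales. Dropping it, {\em the mean tensor tilt is negative and $\bar R\geq\bar r/16|n\sub t|$}. The slow-roll relation is $R=r/8|n\sub t|$ \cite{wands}, so abandoning slow roll costs at most a factor 2. Since $R\leq1$, a finding that $\bar r>-16n\sub t$ would exclude the whole class of models.

\subsection*{The change in the inflaton field}

Let $\Delta\phi$ be the change in $\phi$ between an initial epoch $x\sub i$ and a final epoch $x\sub f$, at which $\calh$ has the values $\calh\sub i<\calh\sub f$. I require $x\sub f\calh\sub f\geq1$. By \eq{bg} that is the same as $\int_0^{x\sub f}\epsilon\,dx\geq1/\calh\sub e$, so it holds also at all earlier times. It is a very weak requirement, which is met if any one $e$-fold after $x\sub f$ has $\epsilon\geq\calh/\calh\sub e$.

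I will show that, for any range $\kappa_1<\kappa_2\leq\calh\sub f$,
\be
\Delta\phi\geq\int_{\kappa_1}^{\kappa_2}\sqrt{\frac{\bar r(\kappa)}8}
\left[1-\Lambda\left(\frac{3\calh\sub i}{2\kappa}+\frac{\kappa^2}{\calh\sub f^2}\right)\right]d\ln\kappa,
\qquad\Lambda\equiv1+\frac12\ln\frac{16}{\bar r(\kappa)} .
\label{lyth}\ee
The same is true if $\bar r$ is replaced throughout by any positive lower bound on it. The terms with $\Lambda$ are edge effects, which are exponentially small for scales leaving the horizon well inside the interval.

The main step is to show that the averages for different $\kappa$ do not count any $e$-fold more than once. Fix an epoch $x_*\geq x\sub f$ and put $x_1\equiv x_*-1/\calh(x_*)$, which is not negative. Because $(1/\calh)'\leq1$, we have $\calh\leq\calh_0\equiv1/(x-x_1)$ for $x_1<x\leq x_*$, with equality at $x_*$. The function $q_0$ with $y=\kappa(x-x_1)$ solves \eq{riccati} with $\calh_0$ in place of $\calh$, so that
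\[
(q-q_0)'=-\left[\kappa(q+q_0)+2\calh\right](q-q_0)+2(\calh_0-\calh)q_0 .
\]
The source is not negative, and $q\geq q_0=0$ at $x_1$. Hence $q\geq q_0$ at $x_*$, where $y=\kappa/\calh$. We already know from \eq{est} that $p\geq p_0$. As $W$ is a decreasing function of both $p$ and $q$, it follows that for all $x\geq x\sub f$
\be
W\leq\kappa\,w(\kappa/\calh),\qquad\int_0^\infty W\,\frac{d\kappa}\kappa\leq\calh .
\label{ceiling}\ee
Writing $s\equiv\sqrt{2\epsilon}$, this gives
\be
\Delta\phi=\int_{x\sub f}^{x\sub i}s\,\calh\,dx\geq\int_{\kappa_1}^{\kappa_2}d\ln\kappa\int_{x\sub f}^{x\sub i}Ws\,dx .
\label{fubini}\ee

It remains to bound the inner integral. The weight lying outside the interval is $\omega\equiv F(x\sub f)+1-F(x\sub i)$. Using \eq{est} and $2\calh/\kappa\leq\rho\leq1+2\calh/\kappa$,
\[
F\leq\frac{2q}p\leq\frac{\kappa^2}{\calh^2},\qquad 1-F=\frac{p-q}{p+q}\leq\frac{3\calh}{2\kappa},
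\]
so $\omega$ is at most the round bracket in \eq{lyth}. Let $s_0$ be $\sqrt{\bar r/8}$ or anything positive and smaller. By \eq{main}, $\ln s_0\leq\int W\ln s\,dx$. Inside the interval I use $\ln s\leq\ln s_0-1+s/s_0$, and outside it $s\leq\sqrt2$. Then
\[
\ln s_0\leq(1-\omega)(\ln s_0-1)+\frac1{s_0}\int_{x\sub f}^{x\sub i}Ws\,dx+\omega\ln\sqrt2 .
\]
This says that the inner integral of \eq{fubini} is at least $s_0(1-\Lambda\omega)$, which proves \eq{lyth}.

We have found that {\em the Lyth bound holds without slow roll, with its original coefficient}. The coefficient cannot be increased. Indeed, constant $\epsilon$ gives $r=16\epsilon$ and $\Delta\phi=\sqrt{r/8}\,\ln(\calh\sub f/\calh\sub i)/(1-\epsilon)$, so that the ratio of the two sides of \eq{lyth} tends to 1 for small $\epsilon$ and a long interval.\footnote{Models such as \cite{hotchkiss} obtain a small $\Delta\phi$ by letting $r(k)$ fall quickly after the largest scales leave the horizon. They are consistent with \eq{lyth}, as they are with \cite{lyth97}.}

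The mean $\bar r$ involves scales that are not observed, but only through a logarithm. Suppose that $r\geq r_0$ for $k_1<k<k_2$, and that elsewhere we know only $r\geq r\sub{min}$. The weight in \eq{avg} outside this range is at most $(2/\pi)(k_1/\kappa+\kappa/k_2)$. Therefore
\[
\bar r^{1/2}\geq r_0^{1/2}\,e^{-b(k_1/\kappa+\kappa/k_2)},\qquad b\equiv\frac1\pi\ln\frac{r_0}{r\sub{min}} .
\]
Taking $\calh\sub i\ll k_1$ and $\calh\sub f\gg k_2$, so that the edge effects can be dropped, \eq{lyth} becomes
\be
\Delta\phi\geq2K_0\Big(2b\sqrt{k_1/k_2}\Big)\sqrt{r_0/8},
\ee
where $K_0$ is the modified Bessel function. An extreme choice is $r\sub{min}=10^{-9}r_0$, which at fixed $\calpt$ allows $\calpz\sim1$ on every scale outside the range. Even then the factor $2K_0$ is about $0.5$, $2.2$ and $4.3$ for $k_2/k_1=10^2$, $10^3$ and $10^4$. For a wide range it falls short of $\ln(k_2/k_1)$ by only five $e$-folds.

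\subsection*{Several fields, and k-inflation}

Finally I allow any number of fields, with any potential and any positive field-space metric. Let $\chi$ be $a$ times the vector of field perturbations on flat slices, referred to an orthonormal frame that is parallel transported along the trajectory. It satisfies \cite{ss,gvt}
\be
\chi''+k^2\chi=U(x)\chi,
\label{matrix}\ee
with $U$ real and symmetric. The vector $Z\equiv a\dot\phi/H$ has length $z$ and solves this equation for $k=0$, and $\zeta=-Z\cdot\chi/z^2$. To have a vacuum I take $U=O(1/x^2)$ at early times. Otherwise $U$ is any smooth function, so that fields may be heavy or tachyonic and turns may be sharp. Now $\calpi$ denotes the whole spectrum of $\zeta$ at $x=0$, and I still take $\calpz\geq\calpi$.

The proof of \eq{main} does not carry over, because $\calpi$ is a sum of several squares. Instead I use causality.\footnote{The argument is modelled on the reproducing kernel method of Krein and de Branges, described in \cite{dm}.} Let $\psi_k$ solve \eq{matrix} with $\psi_k(0)=0$ and $\psi_k'(0)=Z(0)/z^2(0)$, and define
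\be
g(k,x)\equiv Z\cdot\psi_k'-Z'\cdot\psi_k,\qquad\mbox{so that}\qquad g'=-k^2Z\cdot\psi_k .
\label{g}\ee
Fix an epoch $X$. Then $g(k,X)$ is an even entire function of $k$, with
\be
g(0,X)=1,\qquad |g(k,X)|\leq{\rm const}\times e^{X|{\rm Im}\,k|}.
\label{type}\ee
The first property follows from \eq{g} and $g(k,0)=1$. The second is the usual Volterra estimate, and it expresses the fact that nothing travels faster than light.

At large $x$, $\psi_k\to{\rm Re}(v_ke^{ikx})$ for some complex vector $v_k$. The amplitude of $\zeta(0)$ in each vacuum mode is, up to sign, the Wronskian of that mode with $\psi_k$. Evaluating the Wronskians at large $x$ and summing their squares gives $\calpi=k^4|v_k|^2/4\pi^2$. On the other hand, the $\psi_k$ are scattering states of the self-adjoint operator $-d^2/dx^2+U$ with a Dirichlet condition at $x=0$. They therefore satisfy the standard orthogonality relation
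\[
\int_0^\infty\psi_k\cdot\psi_l\,dx=\frac\pi2|v_k|^2\,\delta\sub D(k-l)=\frac{2\pi^3\calpi}{k^4}\,\delta\sub D(k-l).
\]
Apply Bessel's inequality to the function that equals $Z$ for $X<x<L$ and vanishes elsewhere. By \eq{g}, its overlap with $\psi_k$ is $[g(k,X)-g(k,L)]/k^2$. As $L\to\infty$, $g(k,L)\to0$ for each $k>0$ because $Z$ and $Z'$ tend to zero. Fatou's lemma then gives
\be
\int_0^\infty\frac{g^2(k,X)}{\calpi(k)}\,dk\leq2\pi^3\int_X^\infty z^2dx .
\label{bessel}\ee
No completeness has been assumed, so any bound states of the operator are irrelevant.

Let $g\sub t$ be the function (\ref{g}) for the tensor problem, with $Z$ replaced by $a$, and put $I\equiv\int_X^\infty a^2dx$. I claim that every even entire $g$ satisfying \eq{type} has
\be
\int_0^\infty\frac{g(k,X)\,g\sub t(k,X)}{\calpt(k)}\,dk=\frac{\pi^3}4I .
\label{repro}\ee
For the tensor, $\psi_k/a=[h_{-k}(0)h_k(x)-h_k(0)h_{-k}(x)]/2ik$ and $g\sub t=a^2(\psi_k/a)'$. By \eq{spectra}, the left side of \eq{repro} is therefore the principal value of
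\[
\frac{\pi^2}{4i}\int_{-\infty}^\infty\frac{g\,m}{k^3}\,dk,\qquad
m(k)\equiv\frac{a^2(X)h_k'(X)}{h_k(0)}=k^2\int_X^\infty a^2\,\frac{h_k(x)}{h_k(0)}\,dx .
\]
The integrand is analytic in the upper half-plane. It is $O(|k|^{-2})$ at infinity, since $m=O(|k|e^{-X{\rm Im}\,k})$ by (ii). As $k\to0$ it behaves like $I/k$ by (iii), the limit passing through the $x$ integral because the Hankel form bounds that integrand by a multiple of $x^{-\alpha}$. Closing the contour, the principal value is $i\pi I$, which proves the claim.

Taking $g=g\sub t$ in \eq{repro} shows that $\Omega(k)\equiv4g\sub t^2/\pi^3I\calpt$ is a probability density. It depends only on the expansion history, and in the de Sitter limit it is $2\sin^2(kX)/\pi Xk^2$. Define a harmonic mean of $r$ and an arithmetic mean of $\epsilon$ by
\[
\frac1{\hat r(X)}\equiv\int_0^\infty\frac{\Omega(k)}{r(k)}\,dk,\qquad
\hat\epsilon(X)\equiv\frac1I\int_X^\infty\epsilon\,a^2dx .
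\]
The Cauchy--Schwarz inequality applied to \eq{repro}, together with \eq{bessel}, gives
\[
\Big(\frac{\pi^3I}4\Big)^2\leq\int_0^\infty\frac{g^2}{\calpi}\,dk\int_0^\infty\frac{g\sub t^2\,\calpi}{\calpt^2}\,dk
\leq4\pi^3I\hat\epsilon\times\frac{\pi^3I}{4\hat r}.
\]
We conclude that {\em for any number of fields, and at every epoch $X$,}
\be
\hat r(X)\leq16\,\hat\epsilon(X).
\label{multi}\ee
A single field with constant $\epsilon$ gives equality. The proof applies to $r\sub{inf}$ as well as to $r$, so the counterpart of \eq{share} is $\int\Omega\,(R/r)\,dk\geq1/16\hat\epsilon$.

The same result holds for k-inflation with a varying sound speed $c\sub s$, taken like $\epsilon$ to be constant at early times. The action for $\zeta$ is $\frac12\int z^2(\zeta'^2/c\sub s^2-k^2\zeta^2)dx$ \cite{gm}. In terms of $\tilde x\equiv\int_0^xc\sub s\,dx$ it has the canonical form, with $\tilde z^2=z^2/c\sub s$. Since $\tilde z^2d\tilde x=z^2dx$, \eq{bessel} is unchanged. \eq{type} holds with $\tilde x(X)$ in the exponent, and so it holds as written if $c\sub s\leq1$. A superluminal sound speed \cite{mv} was offered in \cite{lyth14} as one example of a way to suppress the inflaton contribution. {\em Within k-inflation, it is the only way to violate \eq{multi}.}

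Returning to \eq{matrix}, let $\Delta\phi=\int s\,dN$ be the length of the path in field space between $N\sub i$ and $N\sub f$. From $d(a/H)/dN=(1+\epsilon)a/H$ we have $a/H=I(1+\hat\epsilon)$. Also $a^2|dx|=(a/H)dN$, and $a/H$ grows at least as fast as $e^N$. Together with \eq{multi}, these give
\be
E(N)\equiv\int_{-\infty}^Ns^2(M)\,e^{M-N}dM\geq\frac{2\hat\epsilon}{1+\hat\epsilon}\geq\frac{2\hat r}{16+\hat r}.
\label{E}\ee

This controls $s^2$, and to control $s$ one must exclude narrow spikes. It is enough to suppose that the potential does not rise along this part of the trajectory. The field equations then say that $a^3|\dot\phi|$ does not decrease, and so neither does $e^{3N}s$. For $N\geq N\sub i$ we can therefore write $s(N)=\int_{[N\sub i,N]}e^{-3(N-M)}d\mu(M)$ with a positive measure $\mu$. Using Minkowski's inequality, and $s\leq\sqrt2$ before $N\sub i$,
\[
\sqrt{E(N)}\leq\sqrt2\,e^{-(N-N\sub i)/2}+\int_{[N\sub i,N]}J(N-M)\,d\mu(M),\qquad
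J(t)\equiv\sqrt{\frac{e^{-t}-e^{-6t}}5}.
\]
Integrate this over a range $N_1<N<N_2$ within the interval, and note that $3\Delta\phi\geq(1-e^{-3(N\sub f-N_2)})\,\mu([N\sub i,N_2])$. The result is
\be
\Delta\phi\geq C\left(1-e^{-3(N\sub f-N_2)}\right)
\left[\int_{N_1}^{N_2}\sqrt{\frac{2\hat r}{16+\hat r}}\,dN-2\sqrt2\,e^{-(N_1-N\sub i)/2}\right],
\label{multilyth}\ee
where
\[
C=\Big(3\int_0^\infty J\,dt\Big)^{-1}=\frac{5\sqrt5\;\Gamma(8/5)}{3\,\Gamma(1/10)\,\Gamma(3/2)}\simeq0.39 .
\]
For $\hat r\ll16$ the integrand is $\sqrt{\hat r/8}$. Apart from edge effects, {\em no downhill trajectory can beat the Lyth bound by more than a factor $2.6$, however many fields there are and however sharply it turns.}

The multi-field results are weaker than the single-field ones in three ways. I have not shown that $C$ is best possible, or that the downhill condition is needed. The bound is on the length of the path, which may greatly exceed the distance between its ends. And the harmonic mean $\hat r$ is more easily lowered than $\bar r$ by a big $\calpz$ on unobserved scales.

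All of the results assume linear perturbations, the vacuum initial state and Einstein gravity. They say nothing about gravitational waves that are sourced by other fields. Under those assumptions, though, a tensor fraction sustained over a broad range of scales requires both an inflaton share of $\zeta$ and a field excursion of the size that slow roll suggests, whether or not the field rolled slowly.

\end{document}
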